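# Tight Bounds for Envy-Free Allocation with Noisy Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the number of noisy queries needed to find an envy-free allocation of $m$ indivisible items, given that some allocation has envy at most $-\Delta$. For two agents and constant Gaussian noise, Li, Ling, Scarlett and Suksompong (2026) showed that this number is $\widetilde\Theta(m^{5/2}/\Delta^2)$ when $\Delta\ge m^{1/4}\log^2m$. We determine it up to constant factors for every fixed number of agents, with no lower restriction on $\Delta$. It is $\Theta(m^3/\Delta^2)$ for $\Delta\le1$, $\Theta(m^3/\Delta^4)$ for $1\le\Delta\le m^{1/4}$, and $\Theta(m^{5/2}/\Delta^2)$ for larger $\Delta$. We also determine the dependence on the noise level up to constant factors. The same bounds hold for proportionality, and the upper bounds extend to unknown sub-Gaussian noise at a polylogarithmic cost. Our algorithms are non-adaptive, whereas the lower bounds allow adaptivity and unlimited computation.

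## 1 Introduction

An allocation of indivisible items is *envy-free* if no agent prefers another agent's bundle to their own. This is one of the central criteria of fair division (Amanatidis et al., 2023), and it is usually studied with exact access to the valuations. When valuations come from simulations or surveys, each measurement is noisy and has a cost. It is then natural to ask how many measurements fairness requires.

Li et al. (2026) formalized this question for additive utilities in $[0,1]$. A query reveals the utilities of one item with Gaussian noise, and the instance is promised to admit an allocation with envy at most $-\Delta$. They obtained nearly matching bounds for two agents and sufficiently large $\Delta$. They left open the cases of smaller gaps, more agents, other noise distributions, and proportionality beyond two agents. We address all four.

### 1.1 Related Work

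**Envy-freeness via noisy queries.** The closest work, and to our knowledge the source of the best previous bounds, is Li et al. (2026). For two agents and constant noise, they prove:

- an upper bound of $\widetilde O(m^3/\Delta^2)$ for every $\Delta$, using exhaustive search;
- an upper bound of $\widetilde O(m^{5/2}/\Delta^2)$ for $m^{1/4}\log^2m\le\Delta\le cm$, with $c$ a small constant;
- a lower bound of $\Omega(m^{5/2}/\Delta^2)$ for $\Delta>1$.

We build on several of their ideas. For the upper bound, these are thresholding a weighted difference of estimates and subsampling the items. For the lower bound, they are combining small private preferences with random common values and applying a normal approximation to the posterior.

**Other models of limited information.** Exact queries on bundles are studied by Oh et al. (2021), Bu et al. (2024), and Dupré la Tour and Igarashi (2026), mainly for envy-freeness up to one item. Li et al. (2024) consider implementing round-robin with noisy queries. Dang et al. (2026) obtain envy-freeness from inaccurate values when the true values are random, and positive bounds on the envy when they are arbitrary. These results do not give the query complexity considered here.

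**Techniques.** Selecting a policy from a small class by estimating its true performance is a theme of small-data optimization (Gupta and Rusmevichientong, 2021). We combine policies using the approachability argument of Blackwell (1956), in the form used by Hart and Mas-Colell (2000). Our rounding uses the Gram–Schmidt walk (Bansal et al., 2019), the augmented vectors of Harshaw et al. (2024), and recursive halving as in Doerr and Srivastav (2003). Rejection sampling has been used to change noise distributions by Brennan et al. (2018) and Lou et al. (2024).

### 1.2 Our Contributions

Define

$$
Q_0(m,\Delta)=\begin{cases}m^3/\Delta^2&\text{if }\Delta\le1,\\ m^3/\Delta^4&\text{if }1\le\Delta\le m^{1/4},\\ m^{5/2}/\Delta^2&\text{if }\Delta\ge m^{1/4}.\end{cases}
$$

With $n$ agents, the gap is always at most $m/n$. Our results are as follows.

- In Sections 3 and 4, we show that $O(Q_0\,n^3\log^3n)$ queries suffice at constant noise. No logarithm of $m$ appears.
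- In Section 5, we show that $\Omega(Q_0)$ queries are necessary for each fixed $n$, provided that $\Delta\le(1-\kappa)m/n$ for a fixed $\kappa>0$.
- In Section 6, we give matching bounds for all noise levels, and extend the upper bound to sub-Gaussian noise.

Thus, throughout this range,

> *the optimal number of queries is $\Theta(Q_0)$ for every fixed number of agents.*

In particular, the rate $m^{5/2}/\Delta^2$ is unattainable when $\Delta\ll m^{1/4}$. For $1\ll\Delta\ll m^{1/4}$, neither of the previous bounds is tight. At $\Delta=m^{1/8}$, for example, they were $\Omega(m^{9/4})$ and $\widetilde O(m^{11/4})$, and the answer is $\Theta(m^{5/2})$.

## 2 Problem Setup

There are $n\ge2$ agents with additive utilities, and agent $a$ values item $i$ at $u_i^a\in[0,1]$. We write $u_i=(u_i^a)_{a\in[n]}$ and $u^a=(u_i^a)_{i\in[m]}$. A *fractional allocation* $x$ gives each item a probability vector $x_i\in\mathbb R^n$. It is an *allocation* if each $x_i$ is a standard basis vector $e_a$.

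We treat two fairness notions together. Each is a list of pairs $(a_j,f_j)\in[n]\times\mathbb R^n$, indexed by $j\in[J]$, with *margins*

$$M_j(x)=\sum_i u_i^{a_j}\langle f_j,x_i\rangle.$$

- For **envy-freeness**, the pairs are $(a,e_a-e_b)$ for $a\ne b$. The margin is the negative envy of $a$ toward $b$.
- For **proportionality**, the pairs are $(a,e_a-\frac1{n-1}\sum_{b\ne a}e_b)$. The margin is nonnegative exactly when $a$ receives at least $1/n$ of their total utility.

In both cases,

$$J\le n^2,\qquad\langle f_j,\mathbf 1\rangle=0,\qquad\|f_j\|_1=2,\qquad\|f_j\|_2\le\sqrt2,\qquad\|f_j\|_\infty=1.\tag{1}$$

An allocation is *fair* if all its margins are nonnegative. An instance *has gap $\Delta>0$* if some allocation has all margins at least $\Delta$. Since some agent receives at most $m/n$ items, this forces $\Delta\le m/n$. All our theorems hold for either notion.

A query to item $i$ returns an independent sample from $N(u_i,\sigma^2I_n)$, where $\sigma>0$. The algorithm knows $n,m,\sigma,\Delta$ and must find a fair allocation for an instance with gap $\Delta$. For $n=2$, this is the model of Li et al. (2026).

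A *reading at level $s$* of item $i$ is a sample from $N(u_i,s^2I_n)$. It costs $\lceil\sigma^2/s^2\rceil\le1+\sigma^2/s^2$ queries: average the outcomes and add Gaussian noise if needed.

For a failure probability $\delta\in(0,1)$, put $\ell=\log(3n^2/\delta)>2$. The letter $C$ denotes absolute constants that may change between occurrences. Running times count real arithmetic, sampling, and evaluation of the Gaussian distribution function $\Phi$ at unit cost.

## 3 An Initial Upper Bound

We first record the guarantee obtained by estimating all utilities accurately. It is a minor variant of Theorem 1 of Li et al. (2026), and we need it only for small gaps.

**Theorem 1.** *A fair allocation can be found with probability at least $1-\delta$ using at most $m+C\ell\sigma^2m^3/\Delta^2$ non-adaptive queries and $(m^2/\Delta)^{O(n^2)}$ additional time.*

The proof is in Appendix B.

## 4 The Main Upper Bound

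**Theorem 2.** *Fix $\sigma>0$. For every $n$, $m$ and $\Delta$, a fair allocation can be found with probability at least $1-\delta$ using $O(n^3\ell^3Q_0)$ non-adaptive queries. The running time is polynomial in $n,m,\ell$ when $\Delta\ge Cn^{3/2}\ell$. For fixed $n$, it is always polynomial in $m,1/\Delta,\ell$.*

In particular, success probability $1-o(1)$ costs only an arbitrarily slowly growing factor. The proof is in Appendix C. We outline it here for the case that every item is read at level $s$.

- **One rule for each weighting of the constraints.** Given weights $\lambda$ on the margins, we tilt the equal split of each item according to the signs of $n$ linear functions of its reading. This makes the $\lambda$-weighted margin at least of order $\min\{\Delta,\Delta^2/(ms)\}$.
- **Evaluating the rules.** The rules are built from halfspaces in $\mathbb R^n$. Fresh queries therefore estimate their true margins simultaneously, with error of order $\min\{s,1\}\sqrt m$.
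- **Mixing the rules.** Since every weighting is served by some rule, a mixture of rules serves all constraints at once.
- **Rounding.** We round the mixture while nearly preserving the estimated bundle values. The rounding remains random enough that the estimation errors cancel, and it loses order $1+\min\{s,1\}\sqrt m$.

Li et al. (2026) balance the two envies by tuning a single threshold. Mixing and rounding replace that step, and they work for any number of agents. Requiring the gain $\Delta^2/(ms)$ to exceed $s\sqrt m$ gives the rate $m^{5/2}/\Delta^2$. Requiring it to exceed $1$ gives the rate $m^3/\Delta^4$.

## 5 Algorithm-Independent Lower Bound

**Theorem 3.** *Fix $n\ge2$, $\sigma>0$ and $\kappa\in(0,1)$. There is $c>0$ such that the following holds for all large $m$ and all $0<\Delta\le(1-\kappa)m/n$. Every algorithm, possibly adaptive and randomized, that makes at most $cQ_0$ queries fails with probability greater than $1/3$ on some instance with gap $\Delta$.*

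**The hard instances.** We take

$$u_i^a=\beta Y_i+\varepsilon\mathbf 1\{X_i=a\},\tag{2}$$

where the $X_i$ are independent and uniform on $[n]$, and $\varepsilon$ is of order $\Delta/m$. There are two choices for the common values.

| Instance | Common values | Imbalance that is forced |
|---|---|---|
| Fluctuation | $Y_i$ independent fair bits | order $\beta\sqrt m$, unless the $Y_i$ are learned |
| Parity | $Y_i=1$, with the number of items not divisible by $n$ | order $\beta$, always |

**Why the rate changes.** The fluctuation instance is an $n$-agent version of the construction of Li et al. (2026). For small gaps, the budget is large enough to learn the common values unless $\beta$ is tiny. The imbalance in the parity instance cannot be removed by learning. It must be offset by giving items to the agents who prefer them, and $q$ queries gain only $O(\varepsilon^2\sqrt{qm}/\sigma)$ in this way. For constant $\beta$, this forces $q=\Omega(\sigma^2m^3/\Delta^4)$. The proof is in Appendix D.

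## 6 General Noise Levels and Distributions

To state the dependence on $\sigma$, let

$$D=\max\big\{\min\{\Delta,1\},\ \min\{\Delta m^{-1/4},\sqrt m\}\big\},\qquad F=\frac{m^3D^2}{\Delta^4}.$$

These quantities take the following values.

| | $\Delta\le1$ | $1\le\Delta\le m^{1/4}$ | $m^{1/4}\le\Delta\le m^{3/4}$ | $\Delta\ge m^{3/4}$ |
|---|---|---|---|---|
| $D$ | $\Delta$ | $1$ | $\Delta m^{-1/4}$ | $\sqrt m$ |
| $F$ | $m^3/\Delta^2$ | $m^3/\Delta^4$ | $m^{5/2}/\Delta^2$ | $m^4/\Delta^4$ |

Note that $D\ge\Delta/\sqrt m$ in all cases. Finally, put

$$R=\frac{m^{3/2}}{\Delta}+\frac{\sigma m^{5/2}}{\Delta^2},\qquad Q=\min\{m,R\}+\sigma^2F.$$

**Theorem 4.**

*(i) For all $n,m,\sigma,\Delta$, a fair allocation can be found with probability at least $1-\delta$ using $q\le Cn^3\ell^3Q$ non-adaptive queries. The running time is polynomial in $n,m,q$ when $\Delta\ge Cn^{3/2}\ell$. For fixed $n$, it is always polynomial in $m,q,1/\Delta$.*

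*(ii) For each $n\ge2$ and $\kappa\in(0,1)$, there are $c,m_0>0$ such that the following holds for all $m\ge m_0$, $\sigma>0$ and $0<\Delta\le(1-\kappa)m/n$. Every algorithm making at most $cQ$ queries fails with probability greater than $1/3$ on some instance with gap $\Delta$.*

Theorems 2 and 3 follow because $Q=\Theta(Q_0)$ for fixed $\sigma$. Indeed, if $\Delta\le m^{3/4}$, then $F=Q_0\ge m$. Otherwise $F\le Q_0\le m$ and $R=\Theta(Q_0)$.

**Comparison.** Theorem 4 also closes the gaps in the noise dependence left by Li et al. (2026). The term $\sigma^4m^4/\Delta^4$ in their subsampling bound becomes $\sigma^2m^4/\Delta^4$, and this term is necessary for $\Delta\ge m^{3/4}$. As $\sigma\to0$, their lower bound vanishes, while the true order is $\min\{m,m^{3/2}/\Delta\}$.

**Other distributions.** Call $Z$ *$\nu$-sub-Gaussian* if $\mathbb Ee^{tZ}\le e^{\nu^2t^2/2}$ for all real $t$.

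**Theorem 5.** *Suppose that all observations are independent, and that those of $u_i^a$ have identically distributed $\sigma$-sub-Gaussian errors. The error distribution may be unknown and may depend on $(a,i)$. With $q$ as in Theorem 4(i), a fair allocation can be found with probability at least $1-2\delta$ using $Cq\log^4(2nq/\delta)$ non-adaptive queries.*

This covers, for example, Bernoulli feedback. The proof is in Appendix E.

## 7 Conclusion

For any fixed number of agents, we have determined the noisy query complexity of envy-freeness and proportionality up to constant factors, jointly in $m$, $\Delta$ and $\sigma$. Our upper bound is polynomial in $n$ and $\log(1/\delta)$, but we have not determined the optimal dependence on these two parameters. Non-additive utilities also remain open.

# Appendix

## A Probabilistic Tools

Write $\|Z\|_{L^\ell}=(\mathbb E|Z|^\ell)^{1/\ell}$. The inequalities of Markov and Minkowski give

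$$\mathbb P\big[|Z|>e\|Z\|_{L^\ell}\big]\le e^{-\ell},\qquad\Big\|\Big(\sum_iZ_i^2\Big)^{1/2}\Big\|_{L^\ell}\le\Big(\sum_i\|Z_i\|_{L^\ell}^2\Big)^{1/2}.\tag{3}$$

A $\nu$-sub-Gaussian variable has $L^\ell$ norm at most $C\nu\sqrt\ell$. Throughout, the $\zeta_i$ are independent uniform signs, $\omega$ ranges over unit vectors in $\mathbb R^n$, and $\operatorname{sgn}0=1$.

**Lemma 1** (Symmetrization and contraction; van der Vaart and Wellner, 1996, Lemma 2.3.6; Ledoux and Talagrand, 1991, Theorem 4.12). *For independent random functions $g_i$,*

$$\Big\|\sup_\omega\Big|\sum_i\big(g_i(\omega)-\mathbb Eg_i(\omega)\big)\Big|\Big\|_{L^\ell}\le2\Big\|\sup_\omega\Big|\sum_i\zeta_ig_i(\omega)\Big|\Big\|_{L^\ell}.$$

*For a bounded set $V\subset\mathbb R^k$ and $1$-Lipschitz functions $\phi_i$ with $\phi_i(0)=0$,*

$$\Big\|\sup_{z\in V}\Big|\sum_i\zeta_i\phi_i(z_i)\Big|\Big\|_{L^\ell}\le2\Big\|\sup_{z\in V}\Big|\sum_i\zeta_iz_i\Big|\Big\|_{L^\ell}.$$

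**Lemma 2** (Weighted halfspaces). *Let $(w_i,z_i)\in\mathbb R\times\mathbb R^n$, $i\in[m]$, be independent random pairs, and let $H(\omega)=\sum_iw_i\operatorname{sgn}\langle\omega,z_i\rangle$. Then*

$$\big\|\sup_\omega|H(\omega)-\mathbb EH(\omega)|\big\|_{L^\ell}\le C\sqrt{n\ell m}\,\max_i\|w_i\|_{L^\ell}.$$

*Proof.* Symmetrize, and condition on the pairs. Halfspaces have VC dimension $n+1$. Apply the covering bound for VC classes (Vershynin, 2018, Theorem 8.3.18) to the measure with mass $w_i^2/\|w\|_2^2$ at $z_i$. It shows that, for $\alpha\in(0,1)$, the vectors $(w_i\operatorname{sgn}\langle\omega,z_i\rangle)_i$ are covered by $(2/\alpha)^{Cn}$ Euclidean balls of radius $2\alpha\|w\|_2$.

Dudley's tail bound (ibid., Theorem 8.1.6), applied to these vectors together with $0$, gives

$$\sup_\omega\Big|\sum_i\zeta_iw_i\operatorname{sgn}\langle\omega,z_i\rangle\Big|\le C(\sqrt n+t)\|w\|_2$$

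with probability at least $1-2e^{-t^2}$. The conditional $L^\ell$ norm is therefore at most $C\sqrt{n\ell}\,\|w\|_2$. Now apply (3). ∎

**Lemma 3** (Berry–Esseen). *Let $W$ have variance $V$ and be a sum of independent variables, each within $1$ of its mean. Then $\mathbb P[W\le\mathbb EW+40]\ge0.45$. Moreover, $W$ lies in any given interval of length $2t$ with probability at most $(t+2)/\sqrt V$.*

*Proof.* The third absolute central moments sum to at most $V$. The Berry–Esseen theorem holds with constant less than $1$ (Shevtsova, 2010), so the distribution functions of $W$ and $N(\mathbb EW,V)$ differ by at most $1/\sqrt V$. This proves the second claim, and the first when $V\ge400$. When $V<400$, use Chebyshev's inequality. ∎

**Lemma 4** (Gram–Schmidt walk; Bansal et al., 2019). *Given vectors $w_1,\dots,w_m$ of Euclidean norm at most $1$ and $z\in[-1,1]^m$, a randomized polynomial-time algorithm outputs $Z\in\{-1,1\}^m$ with the following property. For every fixed $h$, the variable $\langle h,\sum_i(Z_i-z_i)w_i\rangle$ is $\sqrt{40}\,\|h\|_2$-sub-Gaussian.*

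## B Proof of Theorem 1 (Initial Upper Bound)

Take a reading $v_i$ of every item at level $s=\Delta/(C_0m\sqrt\ell)$. For each $a$, the variable $\|v^a-u^a\|_1$ has $L^\ell$ norm at most $Csm\sqrt\ell$. If $C_0$ is large, (3) gives $\|v^a-u^a\|_1\le\Delta/8$ for all $a$ with probability at least $1-\delta$.

Clip the estimates to $[0,1]$ and round them down to multiples of $\Delta/(8m)$. Each agent's $\ell_1$ error is now at most $\Delta/4$. By (1), every margin of every allocation is estimated to within $\Delta/4$. An allocation maximizing the smallest estimated margin thus has true margins at least $\Delta/2$.

To find one, use dynamic programming over the items, recording the $n^2$ estimated values that agents assign to bundles. Each takes at most $8m^2/\Delta+1$ values. ∎

## C Proof of Theorem 4(i) (Upper Bound)

### C.1 The Algorithm and Roadmap

The algorithm has a sampling rate $p\in(0,1]$ and a level $s>0$. Its gain and its error will be measured by

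$$G=p\min\Big\{\Delta,\frac{\Delta^2}{ms}\Big\},\qquad\rho=\begin{cases}1+s\sqrt m&\text{if }p=1\text{ and }s\le1,\\ \sqrt m&\text{otherwise.}\end{cases}$$

Let $\psi(z)=2\Phi(z)-1=\mathbb E\operatorname{sgn}(z+N(0,1))$.

**Step 1: Sampling.** Put each item in a set $S$ independently with probability $p$, and abort if $|S|>2pm$. For $i\in S$, take a reading $v_i=u_i+s\xi_i$ at level $s$. The following unknown vector and its mean will govern all margins:

$$T(\omega)=\sum_{i\in S}u_i\operatorname{sgn}\langle\omega,v_i\rangle,\qquad\overline T(\omega)=\mathbb ET(\omega)=p\sum_iu_i\,\psi(\langle\omega,u_i\rangle/s).$$

**Step 2: Estimation.** If $s\le2$, take a second reading $v_i'$ at level $s$ for each $i\in S$, and set

$$\widehat T(\omega)=\sum_{i\in S}v_i'\operatorname{sgn}\langle\omega,v_i\rangle.$$

If $s>2$, draw $k=\lceil p^2m/s^2\rceil$ items uniformly from $[m]$ with replacement. Take two readings $y_t,y_t'$ at level $1$ of the $t$-th item. With $s'=\sqrt{s^2-1}$, set

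$$\widehat T(\omega)=\frac{pm}k\sum_{t=1}^ky_t'\,\psi(\langle\omega,y_t\rangle/s').$$

**Step 3: Mixing.** For a probability vector $\lambda\in\mathbb R^J$ and an agent $b$, let

$$\theta_b=\sum_j\lambda_jf_j^b\,e_{a_j},\qquad\omega_b=\theta_b/\|\theta_b\|_2,$$

with $\omega_b=e_1$ if $\theta_b=0$. Let $\chi_i^b=\operatorname{sgn}\langle\omega_b,v_i\rangle$ for $i\in S$, and $\chi_i^b=0$ otherwise. Define

$$x_i^b(\lambda)=\frac1n+\frac1{2n}\Big(\chi_i^b-\frac1n\sum_a\chi_i^a\Big),\qquad g_j(\lambda)=\sum_bf_j^b\,\widehat T^{a_j}(\omega_b).$$

The entries of $x_i(\lambda)$ are nonnegative and sum to $1$.

Start from $r_0=0\in\mathbb R^J$, and let $N=n^2m^2$. For $t=1,\dots,N$, take $\lambda_t$ proportional to the positive part $r_{t-1}^+$, or arbitrary if that part is zero. Then set

$$r_t=r_{t-1}+\tfrac G4\mathbf 1-g(\lambda_t).$$

Let $\bar x=\frac1N\sum_tx(\lambda_t)$.

**Step 4: Rounding.** Let $\tilde v_i$ be $v_i$ clipped to $[0,1]^n$ for $i\in S$, and zero otherwise. Round $\bar x$ using Lemma 8 below.

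**Proposition 1.** *Let $K=C_1n^{3/2}\ell$ for a sufficiently large absolute constant $C_1$. If $G\ge K\rho$, the algorithm returns a fair allocation with probability at least $1-\delta$. It makes at most $Cpm(1+\sigma^2/s^2)$ non-adaptive queries and takes $\mathrm{poly}(n,m)$ additional time.*

Section C.2 derives this from four lemmas, which are proved in Sections C.3–C.6. Section C.7 chooses $p$ and $s$. We analyze the algorithm without the abort rule and account for that event separately.

### C.2 Proof of Proposition 1 via Auxiliary Results

**Lemma 5.** *For $\eta=Cn\ell\rho$, with probability at least $1-(n+1)e^{-\ell}$, every unit vector $\omega$ satisfies*

$$|\langle\omega,T(\omega)-\overline T(\omega)\rangle|\le\eta,\qquad\|\widehat T(\omega)-T(\omega)\|_\infty\le\eta.\tag{4}$$

**Lemma 6.** *If (4) holds, then for every $\lambda$ and $j$,*

$$|g_j(\lambda)-2nM_j(x(\lambda))|\le2\eta,\qquad\langle\lambda,g(\lambda)\rangle\ge G/3-4\eta.$$

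**Lemma 7.** *If (4) holds and $G\ge\max\{48\eta,36\}$, then $M_j(\bar x)\ge G/(16n)$ for all $j$.*

**Lemma 8.** *Given a fractional allocation $x$ and vectors $\tilde v_i\in[0,1]^n$, one can sample an allocation $\widehat x$ in polynomial time with the following property. For every fixed $u$ and $j$, the variable $M_j(\widehat x)-M_j(x)$ is $\nu_j$-sub-Gaussian, where*

$$\nu_j^2=80\lceil\log_2n\rceil\big(n+\|u^{a_j}-\tilde v^{a_j}\|_2^2\big).$$

**Proof of Proposition 1 given these lemmas.** For large $C_1$, the condition $G\ge K\rho$ implies $G\ge\max\{48\eta,36\}$. On the event (4), all margins of $\bar x$ are therefore at least $G/(16n)$.

With probability at least $1-ne^{-\ell}$, we have $\|u^a-\tilde v^a\|_2\le C\rho\sqrt\ell$ for all $a$. This is automatic when $\rho=\sqrt m$. Otherwise $p=1$, so $\|u^a-\tilde v^a\|_2\le s\|\xi^a\|_2$, and (3) applies.

Condition on Steps 1–3. By Lemma 8, except with probability $n^2e^{-\ell}$, rounding decreases each margin by at most

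$$\nu_j\sqrt{2\ell}\le C\sqrt{\ell\log n\,(n+\rho^2\ell)}\le C\ell\sqrt n\,\rho\le\frac G{16n}.$$

Here we used $\log n\le\min\{n,\ell\}$ and $\rho\ge1$.

Since $pm\ge G\ge K$, the Chernoff bound gives abort probability at most $e^{-pm/3}\le e^{-\ell}$. The total failure probability is at most $(n^2+2n+2)e^{-\ell}\le\delta$.

The readings at level $s$ cost at most $4pm(1+\sigma^2/s^2)$. If $s>2$, then $pm/s\ge G\ge\sqrt m$, so $k\le2p^2m/s^2$. The readings at level $1$ then cost at most $2k(1+\sigma^2)\le4pm(1+\sigma^2/s^2)$. No query depends on an earlier outcome. ∎

### C.3 Proof of Lemma 5 (Uniform Estimates)

For the analysis, define $v_i$ and $v_i'$ also for $i\notin S$. Lemma 2 with weights $\mathbf 1\{i\in S\}u_i^a$ gives

$$\big\|\sup_\omega|T^a(\omega)-\overline T^a(\omega)|\big\|_{L^\ell}\le C\sqrt{n\ell m}.\tag{5}$$

**The first estimate.** We show that $\sup_\omega|\langle\omega,T(\omega)-\overline T(\omega)\rangle|$ has $L^\ell$ norm at most $Cn\ell\rho$. When $\rho=\sqrt m$, this follows from (5), Cauchy–Schwarz and (3).

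Otherwise $S=[m]$. For $t\in[0,1]$, let $U_t(\omega)=\sum_i\xi_i\operatorname{sgn}\langle\omega,u_i+ts\xi_i\rangle$. We have

$$\begin{aligned}\langle\omega,u_i\rangle\operatorname{sgn}\langle\omega,v_i\rangle&=|\langle\omega,v_i\rangle|-s\langle\omega,\xi_i\rangle\operatorname{sgn}\langle\omega,v_i\rangle,\\ |\langle\omega,v_i\rangle|&=|\langle\omega,u_i\rangle|+s\int_0^1\langle\omega,\xi_i\rangle\operatorname{sgn}\langle\omega,u_i+ts\xi_i\rangle\,dt.\end{aligned}$$

Summing over $i$ gives

$$\langle\omega,T(\omega)\rangle=\sum_i|\langle\omega,u_i\rangle|+s\int_0^1\langle\omega,U_t(\omega)-U_1(\omega)\rangle\,dt.$$

The first sum is deterministic. By Lemma 2 with weights $\xi_i^a$, followed by (3), the variable $\sup_\omega\|U_t(\omega)-\mathbb EU_t(\omega)\|_2$ has $L^\ell$ norm at most $Cn\ell\sqrt m$ for each $t$. Subtract expectations and apply Minkowski's integral inequality. The resulting bound is $Cn\ell s\sqrt m\le Cn\ell\rho$.

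**The second estimate for $s\le2$.** The process $\widehat T^a-T^a$ has mean zero. It has the form in Lemma 2, with weights $\mathbf 1\{i\in S\}(v_i'-u_i)^a$. Hence $\sup_\omega|\widehat T^a-T^a|$ has $L^\ell$ norm at most $Cs\ell\sqrt{nm}\le Cn\ell\rho$.

**The second estimate for $s>2$.** Since $1+(s')^2=s^2$, we have $\mathbb E\psi((z+N(0,1))/s')=\psi(z/s)$. The two readings of a drawn item are independent given the item, so $\mathbb E\widehat T=\overline T$.

Write $w_t=(y_t')^a$, which is almost surely nonzero. The function $z\mapsto s'w_t\,\psi(z/(s'w_t))$ is $1$-Lipschitz and vanishes at zero. Symmetrize, and then apply contraction conditionally on the readings, with $z_t=w_t\langle\omega,y_t\rangle$. This gives

$$\big\|\sup_\omega|\widehat T^a(\omega)-\overline T^a(\omega)|\big\|_{L^\ell}\le\frac{4pm}{ks'}\,\Big\|\,\Big\|\sum_t\zeta_tw_ty_t\Big\|_2\,\Big\|_{L^\ell}.\tag{6}$$

Fix $b$. Given the drawn items and the $w_t$, the variables $\zeta_ty_t^b$ are independent and $\sqrt2$-sub-Gaussian. Thus $\sum_t\zeta_tw_ty_t^b$ has conditional $L^\ell$ norm at most $C\sqrt\ell\,\|w\|_2$. By (3), its unconditional norm is at most $C\ell\sqrt k$.

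Using (3) again and $s'\ge s/2$, we bound (6) by $C\ell\sqrt n\,pm/(s\sqrt k)\le C\ell\sqrt{nm}$. Together with (5) and $\rho=\sqrt m$, this bounds the $L^\ell$ norm of $\sup_\omega|\widehat T^a-T^a|$ by $Cn\ell\rho$.

The lemma follows by applying the tail bound in (3) to these $n+1$ suprema. ∎

### C.4 Proof of Lemma 6 (Gain of Each Rule)

Since $\langle f_j,\mathbf 1\rangle=0$,

$$2nM_j(x(\lambda))=\sum_bf_j^b\,T^{a_j}(\omega_b).\tag{7}$$

The first claim follows from (4) and $\|f_j\|_1=2$.

By (1), we have $\sum_b\theta_b=0$ and $\sum_b\|\theta_b\|_2\le2$. Let $x^*$ be an allocation witnessing the gap. The largest entry of a vector with zero sum is at most half its $\ell_1$ norm, so

$$\Delta\le\sum_j\lambda_jM_j(x^*)=\sum_{i,b}(x_i^*)^b\langle\theta_b,u_i\rangle\le\frac12\sum_{i,b}|\langle\theta_b,u_i\rangle|.\tag{8}$$

The function $\psi$ is odd and increasing. Hence $z\psi(z/s)\ge(|z|-t)\psi(t/s)$ for all real $z$ and all $t\ge0$. Taking $t=\Delta/(2m)$ and using (8),

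$$\begin{aligned}\sum_b\langle\theta_b,\overline T(\omega_b)\rangle&\ge p\,\psi(t/s)\sum_b\|\theta_b\|_2\sum_i\big(|\langle\omega_b,u_i\rangle|-t\big)\\&\ge p\,\psi(t/s)\,(2\Delta-2mt)=p\Delta\,\psi\Big(\frac\Delta{2ms}\Big)\ge\frac G3.\end{aligned}$$

The last step uses $\psi(z)\ge\frac23\min\{z,1\}$ for $z\ge0$, which follows from concavity and $\psi(1)>2/3$.

By (7) and the first estimate in (4),

$$2n\sum_j\lambda_jM_j(x(\lambda))=\sum_b\langle\theta_b,T(\omega_b)\rangle\ge G/3-2\eta.$$

Combining this with the first claim proves the second. ∎

### C.5 Proof of Lemma 7 (Mixing)

Let $d_t=r_t-r_{t-1}$. Lemma 6 gives $\langle\lambda_t,g(\lambda_t)\rangle\ge G/4$, so $\langle r_{t-1}^+,d_t\rangle\le0$. By (7), each entry of $d_t$ has absolute value at most $G/4+2m+2\eta\le3m$. Therefore

$$\|r_t^+\|_2^2\le\|r_{t-1}^++d_t\|_2^2\le\|r_{t-1}^+\|_2^2+9n^2m^2.$$

It follows that each entry of $r_N/N$ is at most $3nm/\sqrt N=3$. Thus $\frac1N\sum_tg_j(\lambda_t)\ge G/4-3\ge G/6$. By linearity of $M_j$ and Lemma 6,

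$$2nM_j(\bar x)\ge G/6-2\eta\ge G/8.\qquad∎$$

### C.6 Proof of Lemma 8 (Rounding)

We proceed in $\lceil\log_2n\rceil$ rounds. In each round, split the support of every $x_i$ as evenly as possible into two parts. Write $x_i=\pi_ix_i^++(1-\pi_i)x_i^-$, where $x_i^\pm$ are the conditional distributions on the parts. If the support is a singleton, take $x_i^\pm=x_i$ and $\pi_i=1/2$.

Let $d_i=x_i^+-x_i^-$, so that $\|d_i\|_2\le\sqrt2$ and $|\langle f_j,d_i\rangle|\le2$. Apply Lemma 4 with $z_i=2\pi_i-1$ and

$$w_i=\Big(\frac{e_i}{\sqrt2},\ \frac{\tilde v_i\otimes d_i}{2\sqrt n}\Big)\in\mathbb R^m\times\mathbb R^{n^2}.$$

These vectors have norm at most $1$. Replace $x_i$ by $x_i^+$ if $Z_i=1$, and by $x_i^-$ otherwise. This changes $x_i$ by $(Z_i-z_i)d_i/2$.

Writing $a=a_j$, the change in $M_j$ is

$$\frac12\sum_i(Z_i-z_i)u_i^a\langle f_j,d_i\rangle=\Big\langle h,\sum_i(Z_i-z_i)w_i\Big\rangle,$$

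where

$$h=\Big(\frac1{\sqrt2}\big((u_i^a-\tilde v_i^a)\langle f_j,d_i\rangle\big)_{i\in[m]},\ \sqrt n\,e_a\otimes f_j\Big).$$

We have $\|h\|_2^2\le2\|u^a-\tilde v^a\|_2^2+2n$, and $h$ is fixed given the earlier rounds. Multiplying the conditional bounds on the moment generating function over the rounds gives the stated $\nu_j$. After the last round, every support is a singleton. ∎

### C.7 Completing the Proof of Theorem 4(i)

**Case 1: $KR<m$.** Take $p=KR/m$ and $s=\max\{\sigma,\Delta/m\}$. Since $R\ge sm^{5/2}/\Delta^2$,

$$G=\frac{KR\Delta^2}{m^2s}\ge K\sqrt m=K\rho.$$

Proposition 1 applies, and the number of queries is at most $CKR=CK\min\{m,R\}$.

**Case 2: $KR\ge m$ and $\Delta\ge2K$.** Take $p=1$ and $s=\Delta^2/(2KmD)$, so that $G=\min\{\Delta,2KD\}$. Since $\rho\le1+s\sqrt m$ and $D\ge\Delta/\sqrt m$,

$$K\rho\le K+\frac{\Delta^2}{2\sqrt m\,D}\le\Delta.$$

We also have $\rho\le2D$. If $\Delta\le m^{3/4}$, this holds because $D\ge1$ and $D^2\ge\Delta^2/\sqrt m$, which gives $s\sqrt m\le D$. Otherwise $\rho\le2\sqrt m=2D$.

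Hence $G\ge K\rho$. The number of queries is at most $Cm(1+\sigma^2/s^2)\le C(m+K^2\sigma^2F)$.

**Case 3: $KR\ge m$ and $\Delta<2K$.** Here $D\ge\min\{\Delta,1\}\ge\Delta/(2K)$, so $m^3/\Delta^2\le4K^2F$. Theorem 1 uses at most $m+C\ell K^2\sigma^2F$ queries.

In Cases 2 and 3, we have $m\le K\min\{m,R\}$. All three counts are therefore at most $C\ell K^2Q\le Cn^3\ell^3Q$. Only Case 3 uses dynamic programming, which gives the claims about running time. ∎

## D Proof of Theorem 4(ii) (Lower Bound)

### D.1 Main Proof Steps via Auxiliary Results

In this appendix, asymptotic notation refers to $m\to\infty$. Implied constants may depend on $n$ and $\kappa$, but not on $\Delta$, $\sigma$ or $c$.

We use the instances (2), with $X$ independent of $Y$, and

$$\varepsilon=(1+\kappa)\frac{n\Delta}m,\qquad\beta_0=\frac{\kappa^2}2,\qquad0<\beta\le\beta_0\min\{1,\Delta\}.$$

Since $\varepsilon\le1-\kappa^2$, all utilities lie in $[0,1]$. In the parity instance, if $n$ divides $m$, we give the last item zero utility for everyone and omit it from all sums. The number $m'\in\{m-1,m\}$ of remaining items is then not divisible by $n$.

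We show that the instance usually has gap $\Delta$ for envy-freeness, while the output often fails even to be proportional. This covers both notions, because each proportionality margin is an average of envy-freeness margins.

By conditioning on its internal randomness, we may assume that the algorithm is deterministic and makes exactly $q$ queries. Let $\mathcal D$ be the transcript and $x$ the output. Put $\bar u_i=\beta Y_i+\varepsilon/n$. Agent $a$'s utility exceeds their proportional share by $Z_a+\varepsilon W_a$, where

$$Z_a=\sum_i\Big(x_i^a-\frac1n\Big)\bar u_i,\qquad W_a=\sum_i\Big(x_i^a-\frac1n\Big)\Big(\mathbf 1\{X_i=a\}-\frac1n\Big).$$

We measure what the algorithm has learned by

$$\Psi_X=\sum_{i,a}\Big|\mathbb P[X_i=a\mid\mathcal D]-\frac1n\Big|,\qquad\Psi_Y=\sum_i\big|\mathbb E[Y_i\mid\mathcal D]-\mathbb EY_i\big|.$$

**Lemma 9.** *With probability $1-o(1)$, the instance has gap $\Delta$ for envy-freeness.*

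**Lemma 10.** *Given $\mathcal D$, all the variables $X_i$ and $Y_i$ are independent. Moreover,*

$$\mathbb E\Psi_X\le n\min\Big\{1,\frac\varepsilon\sigma\Big\}\min\{q,\sqrt{qm}\},\qquad\mathbb E\Psi_Y\le\min\Big\{1,\frac{\sqrt n\,\beta}\sigma\Big\}\min\{q,\sqrt{qm}\}.$$

**Lemma 11.** *For large $m$, we have $\mathbb P[|Z_1|\ge\tau]\ge0.95$ in each of the following cases:*

- *the parity instance, with $\tau=\beta/n$;*
- *the fluctuation instance, with $\tau=\beta\sqrt m/(100n)$, provided that $\mathbb E\Psi_Y\le m/1000$.*

**Lemma 12.** *Suppose that $\mathbb P[|Z_1|\ge\tau]\ge0.95$ and $\varepsilon(20\,\mathbb E\Psi_X+40)<\tau/n$. Then the output fails to be proportional with probability at least $0.4$.*

### D.2 Proof of Lemma 9 (The Gap)

By Chebyshev's inequality, with probability $1-o(1)$, each count $|\{i:X_i=a,\ Y_i=y\}|$ is within $m^{2/3}$ of its mean. This mean does not depend on $a$.

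Give each item $i$ to agent $X_i$. Then move $O(m^{2/3})$ items so that the agents' numbers of items with $Y_i=1$ differ by at most one. Every envy-freeness margin is now at least

$$\varepsilon\big(m/n-O(m^{2/3})\big)-\beta\ge(1+\kappa-o(1))\Delta-\kappa^2\Delta/2\ge\Delta.\qquad∎$$

### D.3 Proof of Lemma 10 (The Posterior)

We have $u_i=\bar u_i\mathbf 1+\varepsilon(e_{X_i}-\mathbf 1/n)$, and the two summands are orthogonal. The Gaussian likelihood of a query to item $i$ therefore factors into a function of $Y_i$ and a function of $X_i$. Each query is determined by the past, so Bayes' rule gives a product posterior at every time.

Let $H_i$ denote either $X_i$ or $Y_i$, and let $H_i'$ denote the other. Fix a value $z$, and let $\pi_{i,t}$ be the posterior probability of $H_i=z$ after $t$ queries. This is a martingale in $t$ that moves only when item $i$ is queried.

Condition on the first $t-1$ outcomes, and suppose that the next query is to item $i$, with outcome $y$. Pinsker's inequality and the independence of $H_i$ and $H_i'$ give

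$$2\,\mathbb E(\pi_{i,t}-\pi_{i,t-1})^2\le I(H_i;y)\le I(H_i;y\mid H_i').$$

By convexity, the last quantity is at most the largest KL divergence between two laws of $y$ that differ only in $H_i$. This is $\varepsilon^2/\sigma^2$ for $X_i$, and at most $n\beta^2/(2\sigma^2)$ for $Y_i$.

The conditional second moment of the increment is thus at most $h^2$, where $h=\min\{1,\varepsilon/\sigma\}$ or $h=\min\{1,\sqrt n\beta/\sigma\}$, respectively. Only one item moves at each time, so the triangle inequality gives

$$\mathbb E\sum_i|\pi_{i,q}-\pi_{i,0}|\le qh.$$

Orthogonality of martingale increments gives $\mathbb E\sum_i(\pi_{i,q}-\pi_{i,0})^2\le qh^2$. By Cauchy–Schwarz, the displayed expectation is also at most $h\sqrt{qm}$. Sum over $z\in[n]$ for $X$, and take $z=1$ for $Y$. ∎

### D.4 Proof of Lemma 11 (Imbalance)

In the parity instance, $\sum_ix_i^1$ is an integer and $n$ does not divide $m'$. Hence

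$$|Z_1|=(\beta+\varepsilon/n)\Big|\sum_ix_i^1-\frac{m'}n\Big|\ge\frac\beta n.$$

In the fluctuation instance, Markov's inequality gives $\Psi_Y\le m/10$ with probability at least $0.99$. A bit with mean $\frac12\pm d$ has variance $\frac14-d^2\ge\frac14-\frac d2$. On this event, therefore, $\sum_i\operatorname{Var}[Y_i\mid\mathcal D]\ge m/5$.

Given $\mathcal D$, the variable $Z_1/\beta$ is a constant plus $\sum_i(x_i^1-1/n)Y_i$. The summands are independent, and their coefficients have absolute value in $[1/n,1]$. The conditional variance is thus at least $m/(5n^2)$. By Lemma 3, for large $m$,

$$\mathbb P[|Z_1|<\tau\mid\mathcal D]\le\Big(\frac{\sqrt m}{100n}+2\Big)\frac{n\sqrt5}{\sqrt m}\le0.04.\qquad∎$$

### D.5 Proof of Lemma 12 (Failure of Proportionality)

By Markov's inequality, with probability at least $0.9$ we have both $|Z_1|\ge\tau$ and $\Psi_X\le20\,\mathbb E\Psi_X$. This event is determined by $(\mathcal D,Y)$. Condition on a value of $(\mathcal D,Y)$ in it.

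Since $\sum_aZ_a=0$, some agent $a$, now fixed, has $Z_a\le-\tau/n$. By Lemma 10, conditioning on $Y$ does not change the posterior of $X$. So $W_a$ is a sum of independent terms, each within $1$ of its mean, and its conditional mean is at most $\Psi_X$.

By Lemma 3, $W_a\le\Psi_X+40$ with conditional probability at least $0.45$. In that case $Z_a+\varepsilon W_a<0$. The failure probability is therefore at least $0.9\cdot0.45>0.4$. ∎

### D.6 Completing the Proof of Theorem 4(ii)

If $q\le cQ$, then one of the following three cases holds.

**Case 1: $q\le2c\min\{m,R\}$.** Use the fluctuation instance with $\beta=\beta_0\min\{1,\Delta\}$, so that $\tau=\Theta(\min\{1,\Delta\}\sqrt m)$. By Lemma 10, $\mathbb E\Psi_Y\le q\le2cm$ and

$$\varepsilon\,\mathbb E\Psi_X=O\Big(q\min\Big\{\frac\Delta m,\frac{\Delta^2}{\sigma m^2}\Big\}\Big).$$

This is $O(c\Delta)$ because $q\le2cm$. It is also $O(c\sqrt m)$, because the minimum is at most $2\sqrt m/R$. Hence $\varepsilon\,\mathbb E\Psi_X=O(c\tau)$.

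**Case 2: $q\le2c\sigma^2F$ and $\Delta\le m^{1/4}$.** Here $D=\min\{1,\Delta\}$. Use the parity instance with $\beta=\beta_0D$, so that $\tau=\Theta(D)$. Since $\sqrt{Fm}=m^2D/\Delta^2$, Lemma 10 gives

$$\varepsilon\,\mathbb E\Psi_X=O\Big(\frac{\Delta^2\sqrt{qm}}{\sigma m^2}\Big)=O(\sqrt c\,D)=O(\sqrt c\,\tau).\tag{9}$$

**Case 3: $q\le2c\sigma^2F$ and $\Delta>m^{1/4}$.** Here $D=\min\{\Delta m^{-1/4},\sqrt m\}$. Use the fluctuation instance with $\beta=\beta_0D/\sqrt m$. Again $\tau=\Theta(D)$, and (9) holds. Moreover,

$$\mathbb E\Psi_Y=O\Big(\frac{\beta\sqrt{qm}}\sigma\Big)=O\Big(\sqrt c\,\frac{m^{3/2}D^2}{\Delta^2}\Big)=O(\sqrt c\,m).$$

In every case $\tau=\Omega(\Delta/\sqrt m)$, so $\varepsilon=o(\tau)$. For sufficiently small $c$ and large $m$, the hypotheses of Lemmas 11 and 12 therefore hold.

By Lemma 9, with probability at least $0.4-o(1)>1/3$, the instance has gap $\Delta$ and the output is not fair. Averaging over the algorithm's internal randomness preserves this bound. Some fixed instance with gap $\Delta$ thus has failure probability greater than $1/3$. ∎

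## E Proof of Theorem 5 (Sub-Gaussian Noise)

We simulate Gaussian queries by rejection sampling. The acceptance probability depends on an unknown mean. We handle this with the standard Bernoulli-factory device of replacing powers of the mean by products of independent samples.

**Lemma 13.** *Let $N\ge1$ be an integer. From $2N^4$ i.i.d. samples with unknown mean $u$ and $\sigma$-sub-Gaussian errors, one can generate a variable whose law is within total variation distance $Ce^{-N/C}$ of $N(u,\sigma^2)$.*

*Proof.* Rescale so that $\sigma=1$, and let $h=1/(4\sqrt N)$. A *batch mean* is an average of $N^2$ fresh samples. It differs from $u$ by more than $t$ with probability at most $2e^{-N^2t^2/2}$.

Let $\widehat u$ be one batch mean, and put $\mu=u-\widehat u$. Except with probability $2e^{-N/128}$, we have $|\mu|\le h/2$. Condition on such a value of $\widehat u$.

Subtract $\widehat u$ from each later batch mean and clip the result to $[-h,h]$. These clipped values are i.i.d., and their mean $\mu'$ satisfies

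$$|\mu'-\mu|\le\int_{h/2}^\infty2e^{-N^2t^2/2}\,dt\le Ce^{-N/128}.$$

A *trial* draws $g\sim N(0,1)$ and $N$ fresh clipped values $Z_1,\dots,Z_N$. It rejects if $|g|>\sqrt N$. Otherwise, it accepts with probability

$$\frac12\sum_{j=0}^N\frac{g^jZ_1\cdots Z_j}{j!}.$$

Since $|gZ_t|\le1/4$, this number lies in $[0.35,0.65]$. Each trial thus accepts with probability at least $1/5$.

Given $g\in[-\sqrt N,\sqrt N]$, the acceptance probability is

$$\frac12\sum_{j=0}^N\frac{(g\mu')^j}{j!}=\frac12e^{g\mu'}\big(1+O(4^{-N})\big).$$

An accepted $g$ therefore has density proportional to $e^{-(g-\mu')^2/2}(1+O(4^{-N}))$ on $[-\sqrt N,\sqrt N]$. This law is within $Ce^{-N/C}$ of $N(\mu',1)$, and hence of $N(\mu,1)$.

Run $N$ trials and return $\widehat u+g$ for the first accepted $g$. If all trials reject, which has probability at most $(4/5)^N$, return $0$. The number of samples is $N^2(1+N^2)\le2N^4$. ∎

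To prove Theorem 5, apply Lemma 13 independently to each of the at most $nq$ scalar observations requested by the Gaussian algorithm, with $N=\lceil C\log(2nq/\delta)\rceil$. Each simulated query costs $2N^4$ actual queries, chosen non-adaptively. The simulated data are within total variation distance $\delta$ of Gaussian data, so the failure probability increases by at most $\delta$. ∎
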